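# The critical adiabatic exponent for 3-D supersonic flows with vacuum at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the radial supersonic flow of a polytropic gas in an infinite 3-D conic nozzle with an arbitrary smooth cross section. The flow obeys the full steady Euler system, and the perturbations need not be symmetric. We prove that the radial flow is globally stable if and only if $1<\gamma<3$, unless the wall is a plane. Axially symmetric flows without swirl in a circular cone are stable for every $\gamma>1$. For every $\gamma\ge3$ there is a nozzle in which arbitrarily small irrotational perturbations destroy the smooth solution at a finite distance, whose order we determine. In strictly convex nozzles the smooth solution remains global at and slightly beyond $\gamma=3$, but its density on the wall obeys a different decay law.

## §1. Introduction and main results

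Let $\Sigma\subset\mathbb S^2$ be a connected domain with nonempty smooth boundary $\Gamma$. Let $\kappa$ be the geodesic curvature of $\Gamma$, so that $\kappa=\cot\varphi_0$ for a cap of radius $\varphi_0$. Note that $\kappa\equiv0$ only for a hemisphere. In the nozzle $\Omega=\{x=r\omega: r\ge1,\ \omega\in\overline\Sigma\}$ we consider
$$\operatorname{div}_x(\rho u)=0,\qquad \rho u\cdot\nabla_xu+\nabla_xp=0,\qquad u\cdot\nabla_xS=0,\qquad p=e^S\rho^\gamma, \tag{1.1}$$
with $u$ tangent to the wall $\{\omega\in\Gamma\}$. Put $\alpha=\gamma-1>0$ and $c^2=\gamma p/\rho$. The Bernoulli function $B=\frac12|u|^2+c^2/\alpha$ is constant along streamlines.

Fix $\rho_0,q_0>0$ with $q_0^2>\gamma\rho_0^\alpha$. The background flow $(\rho,u,S)=(\hat\rho(r),\hat U(r)\omega,0)$ is the supersonic solution of
$$r^2\hat\rho\hat U=\rho_0q_0,\qquad \tfrac12\hat U^2+\tfrac\gamma\alpha\hat\rho^{\alpha}=\hat B:=\tfrac12q_0^2+\tfrac\gamma\alpha\rho_0^\alpha. \tag{1.2}$$
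It satisfies $\hat\rho\asymp r^{-2}$, where $\asymp$ means comparability up to positive constants.

Entrance data on $r=1$ are said to have *size $\varepsilon$* if they are smooth, are compatible to all orders with the wall condition, and satisfy
$$\|(\rho-\rho_0,\ u-q_0\omega,\ S)\|_{H^5(\Sigma)}\le\varepsilon .$$
Examples of size $O(\varepsilon)$ are the potential data
$$u=(q_0+\varepsilon\Phi_1)\omega+\varepsilon\nabla\Phi_0,\qquad S=0,\qquad B=\hat B,\qquad \Phi_0,\Phi_1\in C_0^\infty(\Sigma). \tag{1.3}$$
Here and below $\nabla$, div, curl and $\Delta$ act on $\mathbb S^2$. A *smooth solution* is $C^\infty$ up to the boundary and has $\rho>0$.

**Theorem 1.1.** *Assume one of the following:*

*(a) $1<\gamma<3$;*

*(b) $\gamma>1$, $\Sigma$ is a cap, and the data are axially symmetric without swirl;*

*(c) $\gamma>1$ and $\Sigma$ is a hemisphere.*

*Then for data of sufficiently small size $\varepsilon$ there is a unique smooth supersonic solution in $\Omega$, and*
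$$|\rho/\hat\rho-1|+|u-\hat U\omega|+|S|\le C\varepsilon\quad\text{in }\Omega. \tag{1.4}$$

For $\gamma\ge3$ define $R=R(\varepsilon,a)$ by $\varepsilon^2\int_1^Rr^{\gamma-4}dr=a$. Thus $R=e^{a/\varepsilon^2}$ if $\gamma=3$, and $R\asymp\varepsilon^{-2/(\gamma-3)}$ if $\gamma>3$.

**Theorem 1.2.** *Let $\gamma\ge3$. The following hold for all sufficiently small $\varepsilon>0$, with positive constants $a_0,a,a_1,\delta_0$ independent of $\varepsilon$.*

*(i) For all data of size $\varepsilon$, a smooth supersonic solution exists for $r\le R(\varepsilon,a_0)$.*

*(ii) Suppose $\Sigma$ is not a hemisphere. Fix $(\Phi_0,\Phi_1)$ outside a certain proper closed subspace $\mathcal V$ of $C_0^\infty(\Sigma)^2$. Then the solution with data (1.3) is smooth for $r\le R(\varepsilon,a)$, and*
$$\max_{r=R(\varepsilon,a)}|\rho/\hat\rho-1|\ge\delta_0 .$$

*(iii) Let $\Sigma=\{|\omega_3|<\sin s_0\}$ with $0<s_0<\pi/2$. There are irrotational isentropic data of size $O(\varepsilon)$ for which no smooth solution exists on $1\le r\le R(\varepsilon,a_1)$.*

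**Theorem 1.3.** *Suppose $\kappa>0$ on $\Gamma$. There is $\gamma_*=\gamma_*(\Sigma)>3$ such that, for $3\le\gamma<\gamma_*$ and data of sufficiently small size, a smooth supersonic solution exists in all of $\Omega$, and $\rho\to0$ as $r\to\infty$. The quantity $|x\times u|$ has a limit along each streamline. On every wall streamline where this limit is nonzero, as $r\to\infty$,*
$$\rho\asymp r^{-2}\log r\quad(\gamma=3),\qquad\qquad \rho\asymp r^{-4/(\gamma-1)}\quad(3<\gamma<\gamma_*). \tag{1.5}$$
*Such streamlines exist for the data of Theorem 1.2 (ii).*

**Remark 1.1.** Xu and Yin [12] proved Theorem 1.1 for axially symmetric potential flows in a circular cone with $1<\gamma<2$. They announced the nonsymmetric potential case without proof. Part (b) extends their theorem to all $\gamma>1$. They later obtained global 3-D Euler flows in the divergent nozzle [13]. We have not seen the full text of [13], and we claim no novelty for the cases of Theorem 1.1 that it covers. To our knowledge, the threshold $\gamma=3$ and Theorems 1.2 and 1.3 are new.

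**Remark 1.2.** For every $\Sigma$ other than a hemisphere, including the cone of [12], the stability estimate (1.4) holds exactly when $\gamma<3$. Small-data global existence holds in all conic nozzles exactly when $\gamma<3$. We do not decide whether smooth solutions persist in a convex nozzle for $\gamma\ge\gamma_*$.

**Remark 1.3.** The threshold is caused by the wall. For $\gamma>2$ the transversal velocity is of order $\varepsilon/r$, and the sound speed is of order $r^{1-\gamma}$. The centrifugal force on a curved wall then changes $\log p$ by about $\kappa\varepsilon^2r^{\gamma-3}$ across the layer that sound can still cross. In contrast, affine expansions into vacuum, which have no wall, are stable for all $\gamma>1$ [3, 10]. For 2-D nozzles see [5, 11].

We now describe the proof. Lengths on $\mathbb S^2$ are measured in units of the local inverse Mach number, in uniformly local norms of the type used by Kato [4]. In these norms the higher derivatives are damped for every $\gamma>1$, and the only forcing is the centrifugal term on the wall. We combine tangential derivatives with div-curl estimates, as in [1, 8]. The choice of unknowns reflects the substitution principle of Munk and Prim [7]. An identity with an Euler–Poisson–Darboux weight gives the response of the wall pressure to the forcing, including its sign. The breakdown proof uses Lax's equations for the derivatives of Riemann invariants [6], and a preserved rarefaction condition in the spirit of [11].

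In §2 we treat the background flow and its linearization. In §3 we reformulate (1.1). The weighted energy estimate is proved in §4, and the identity on the wall in §5. The theorems are proved in §6–§8.

## §2. Background solution and preliminaries

Eliminating $\hat\rho$ from (1.2) gives $\frac12\hat U^2+\frac\gamma\alpha r^{-2\alpha}(\rho_0q_0/\hat U)^\alpha=\hat B$. The $\hat U$-derivative of the left side is positive for $\hat U\ge q_0$ and $r^{-2\alpha}\in[0,1]$. The implicit function theorem therefore gives

**Lemma 2.1.** *$\hat U$ and $r^2\hat\rho$ are positive analytic functions of $r^{-2\alpha}\in[0,1]$.*

Where $u\cdot\omega>c$, (1.1) is symmetric hyperbolic in $(p,u,S)$, with $r$ as time. On states satisfying the wall condition, the boundary matrix has rank two and a kernel independent of the state. The wall condition is maximally dissipative. The local theory of such problems ([2], see also [9]) gives

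**Lemma 2.2.** *Smooth data on a section $r=r_0$, compatible to all orders and satisfying $\rho>0$ and $u\cdot\omega>c$, determine a unique smooth solution on some interval $r_0\le r\le r_1$.*

If $B$ and $S$ are constant, Crocco's relation gives $\operatorname{curl}_xu=\lambda\rho u$, with $\lambda$ constant along streamlines. The flow is then irrotational if its radial vorticity vanishes at the entrance. In particular, the data (1.3) give a potential flow $u=\nabla_x\Phi$. The linearized problem at $\hat\Phi=\int_1^r\hat U$ is
$$(k\phi_r)_r=\hat\rho\Delta\phi,\qquad (\phi,\phi_r)|_{r=1}=(\Phi_0,\Phi_1),\qquad k=r^2\hat\rho\,(\hat U^2/\hat c^2-1), \tag{2.1}$$
with the Neumann condition on $\Gamma$.

**Lemma 2.3.** *Let $\alpha\ge2$ and $\kappa\not\equiv0$. For data in $C_0^\infty(\Sigma)^2$, $\phi(r)$ converges in $C^\infty(\overline\Sigma)$ to a limit $\phi_\infty$. The data for which $\kappa\nabla\phi_\infty\equiv0$ on $\Gamma$ form a proper closed subspace $\mathcal V$.*

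**Proof.** Expand in Neumann eigenfunctions. A mode with eigenvalue $\lambda$ solves $(ky')'+\lambda\hat\rho y=0$, where $k\asymp r^{2\alpha}$. The constant mode converges because $1/k$ is integrable. For $\lambda>0$ put
$$H=y^2+\frac{(ky')^2}{\lambda k\hat\rho},\qquad \xi=\int_r^\infty(\hat\rho/k)^{1/2}\asymp r^{-\alpha},\qquad z=(k\hat\rho)^{1/4}y .$$
By Lemma 2.1, $k\hat\rho\asymp r^{2\alpha-2}$ is increasing beyond some $r_1$. Hence $H$ is nonincreasing there. Also $z_{\xi\xi}+(\lambda+O(\xi^{-2}))z=0$. Gronwall's inequality for $z^2+z_\xi^2/\lambda$ gives $H(r)\le Cr^{1-\alpha}H(1)$ for $r\le\max(r_1,\lambda^{1/(2\alpha)})$. Thus
$$\sup H\le CH(1),\qquad H(\infty)\le C\lambda^{-1/4}H(1).$$
The equation shows that $ky'$ is bounded, so $y$ has a limit. The coefficients of the data decrease rapidly. This proves the convergence and the closedness of $\mathcal V$.

The second bound shows that $(\Phi_0,\Phi_1)\mapsto\phi_\infty$ extends continuously to a map $H^{1/3}\times L^2\to H^{7/12}$. Its range contains every eigenfunction. Indeed, for two independent solutions $k(y_1y_2'-y_2y_1')$ is a nonzero constant, so their limits cannot both vanish.

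Suppose $\mathcal V$ is the whole space, and take an arc of $\Gamma$ on which $\kappa\ne0$. The space $C_0^\infty(\Sigma)^2$ is dense in $H^{1/3}\times L^2$, and the trace is continuous on $H^{7/12}$. So every eigenfunction is constant on this arc. This is impossible, since their span is dense in $H^1$. ∎

## §3. Reformulation of the problem

Put $t=\log r$ and write $u=U(\omega+w)$, with $w$ tangent to $\mathbb S^2$. Set
$$D=\partial_t+\nabla_w,\qquad J=1+|w|^2,\qquad G=I-J^{-1}w\otimes w,$$
$$\tau=\frac c{|u|},\qquad P=\frac{\log p}\gamma,\qquad \Pi=P+\frac1\alpha\log\Big(1+\frac\alpha{2\tau^2}\Big),\qquad \partial=\tau\nabla .$$
Thus $\partial$ without a subscript is a scaled gradient. Since $e^{\alpha\Pi}=\frac\alpha\gamma Be^{-S/\gamma}$, we have $D\Pi=0$. The momentum and mass equations read
$$D\log U=|w|^2-J\tau^2\partial_tP,\qquad (D+1)(Uw)=-UJ\tau^2\nabla P,\qquad D\log(r^2\rho U)=-\operatorname{div}w. \tag{3.1}$$
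The following quantities vanish on the background flow:
$$f=DP+\frac2{1-\tau^2},\qquad W=\frac{Dw+Jw}\tau,\qquad Y=(\nabla w,\partial P,\partial\Pi).$$

**Lemma 3.1.** *We have*
$$A\begin{pmatrix}f\\W\end{pmatrix}+\begin{pmatrix}\operatorname{div}w\\ \partial P\end{pmatrix}=-\begin{pmatrix}|w|^2\\ \frac{2\tau w}{J(1-\tau^2)}\end{pmatrix},\qquad A=\begin{pmatrix}1-\tau^2&-\tau w^T/J\\-\tau w/J&G/J\end{pmatrix}, \tag{3.2}$$
$$D\log\tau=\Big(\frac\alpha2+\tau^2\Big)\Big(f-\frac2{1-\tau^2}\Big),\qquad \nabla\tau=\Big(\frac\alpha2+\tau^2\Big)(\partial P-\partial\Pi). \tag{3.3}$$

**Proof.** The first two equations of (3.1) give $W=-J\tau(G^{-1}\nabla P-wDP)$, which is the second row of (3.2). Taking its product with $w$ gives $J\tau^2\partial_tP=\tau^2DP+\tau w\cdot W/J$. Insert this in the first and third equations of (3.1), and use $D\log\rho=DP$, to obtain the first row. Differentiating the definition of $\Pi$ gives (3.3). ∎

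Fix $\tau_*<1$. For $0\le\tau\le\tau_*$ and $|w|$ at most a small constant, $A$ is symmetric and uniformly positive, and $U>c$. A *coefficient* is a smooth tensor-valued function of $(\omega,\tau,w)$ on this compact set.

A *monomial* is a contraction of a coefficient with factors $\tau$, $w$ and $\partial^jY$, $j\ge0$. Its *order* is the sum of the indices $j$, or $-1$ if there is no factor $\partial^jY$. We use two classes of finite sums of monomials of order at most $k$:

- $\mathcal P_k$: each monomial has a factor $w$ or $\partial^jY$;
- $\mathcal R_k$: each monomial has such a factor and at least one more factor $\tau$, $w$ or $\partial^jY$.

By Lemma 3.1, $f,W,\nabla\tau\in\mathcal P_0$. Moreover $D\log\tau+\alpha$ is an element of $\mathcal P_0$ plus $\tau^2$ times a coefficient.

Define $\mathcal A(\varphi,V)=(\tau\operatorname{div}V,\partial\varphi)$ and
$$X_1=(f,W),\qquad X_{k+1}=(f_{k+1},W_{k+1})=(D+\Lambda_k)X_k,\qquad \Lambda_k=\operatorname{diag}(l_k,l_k'),$$
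where $(l_1,l_1')=(1,\alpha)$ and $(l_{k+1},l_{k+1}')=(l_k'+\alpha,\,l_k+\alpha)$. Finally put
$$\mathcal U=U/\sqrt{2B}=\big(J(1+2\tau^2/\alpha)\big)^{-1/2},\qquad \zeta=\operatorname{curl}(\mathcal Uw).$$

**Lemma 3.2.** *We have*
$$(D+1)w,\quad (D+1)\nabla w-\partial W,\quad (D+\alpha)\partial P-\partial f,\quad (D+\alpha)\partial\Pi\ \in\mathcal R_0. \tag{3.4}$$
*Both $D$ and $\partial$ map $\mathcal P_k$ to $\mathcal P_{k+1}$ and $\mathcal R_k$ to $\mathcal R_{k+1}$, for $k\ge-1$. For $k\ge1$ and $j\ge0$,*
$$X_k\in\mathcal P_{k-1},\qquad AX_{k+1}+\mathcal AX_k\in\mathcal R_{k-1}, \tag{3.5}$$
$$(D+1+j\alpha)\partial^j\zeta\in\mathcal R_j,\qquad (D+(j+1)\alpha)\partial^{j+1}\Pi\in\mathcal R_j. \tag{3.6}$$

**Proof.** Let $*$ denote contraction with a coefficient. For any tensor $T$,
$$[D,\nabla]T=\nabla w*\nabla T+w*T,$$
where the last term comes from the curvature of $\mathbb S^2$ and is absent for scalars. Hence
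$$(D+\alpha)\partial T-\partial DT=(D\log\tau+\alpha)\partial T+\nabla w*\partial T+\tau w*T. \tag{3.7}$$
Together with $(D+1)w=\tau W-|w|^2w$, this gives (3.4). The mapping properties follow by induction from (3.3), (3.4), (3.7) and the Leibniz rule. For $T\in\mathcal P_k$, the right side of (3.7) lies in $\mathcal R_{k+1}$.

The right side of (3.2) lies in $\mathcal R_{-1}$. Applying $D+\Lambda_1$ and using (3.4) gives (3.5) for $k=1$. Applying $D+\Lambda_{k+1}$ to (3.5) and using (3.7) gives the next case. In both steps we use that $DA$ and $[\Lambda_k,A]$ map $\mathcal P_j$ into $\mathcal R_j$ for $j\ge0$.

Since $DB=0$, (3.1) gives $(D+1)(\mathcal Uw)=-\mathcal UJ\tau^2\nabla P$. Take the curl and use $\nabla(\mathcal UJ\tau^2)\in\tau\mathcal P_0$. This yields $(D+1)\zeta\in\mathcal R_0$. Now (3.6) follows from (3.7). ∎

With $f_0=P$, the second rows of (3.2) and (3.5) say that $GW_k-\tau wf_k+J\partial f_{k-1}\in\mathcal R_{k-2}$. Therefore
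$$\tau\operatorname{curl}(GW_k)-\tau w*\partial f_k\in\mathcal R_{k-1},\qquad k\ge1. \tag{3.8}$$

We turn to the wall. Let $d$ be the distance to $\Gamma$. Extend the inner normal $\nu=\nabla d$ and $\kappa$ smoothly to $\overline\Sigma$, extending $\kappa$ by zero if it vanishes on $\Gamma$. Put
$$b=|w|^2/\tau .$$
The operator $D$ is tangent to the wall. Applying it to $w\cdot\nu=0$ and using (3.2), we get
$$W\cdot\nu=\kappa b,\qquad \partial P\cdot\nu=-\kappa b/J\qquad\text{on }\Gamma. \tag{3.9}$$
Consequently $W_k\cdot\nu=g_k$ on $\Gamma$, where
$$g_1=\kappa b,\qquad g_{k+1}=(D+l_k')g_k-W_k\cdot\nabla_w\nu .$$
We also have
$$Db=2w\cdot W-(2J+D\log\tau)\,b,\qquad \partial b=2w\cdot\nabla w-b\nabla\tau. \tag{3.10}$$
By induction, $g_k$ is an element of $\mathcal R_{k-2}$ plus $b$ times a sum of monomials of order at most $k-2$. The second part is absent if $\kappa\equiv0$.

Fix a cutoff $\chi$ with small support, equal to $1$ near $0$, and put
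$$\tilde g_k=\chi(d/\tau)g_k,\qquad \tilde X_k=X_k-(0,\tilde g_k\nu).$$
The vector part of $\tilde X_k$ is tangent to $\Gamma$.

## §4. Weighted energy estimates

At each time define
$$\|T\|=\sup_{y\in\overline\Sigma}\tau(y)^{-1}\|T\|_{L^2(\Sigma\cap\{|\omega-y|<\tau(y)\})},\qquad \|T\|_m=\sum_{j\le m}\|\partial^jT\|,$$
$$N_m=|w|_\infty+|Y|_\infty+\|Y\|_m,\qquad N=N_4,\qquad \bar\tau=\max_{\overline\Sigma}\tau,\qquad \bar b=\max_\Gamma b .$$
If $\kappa\equiv0$ we put $\bar b=0$ instead. Let
$$h=\bar\tau+N,\qquad H_m=hN_m+\bar b,\qquad \mu=\tfrac12\min(1,\alpha).$$

**Theorem 4.1.** *Let $\alpha>0$ and $\tau_*<1$. There are $\delta,C>0$, depending only on $\Sigma,\tau_*,\alpha$ and locally uniform in $\alpha$, with the following property. If a smooth solution on $[0,T)$ satisfies*
$$\bar\tau(0)\le\tau_*,\qquad N+\bar b\le\delta\quad\text{on }[0,T), \tag{H}$$
*then*
$$N(t)\le C\Big(e^{-\mu t}\big(N(0)+\bar b(0)\big)+\bar b(t)+\int_0^te^{-\mu(t-s)}\bar b(s)\,ds\Big). \tag{4.1}$$
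*If $T<\infty$, the solution extends smoothly beyond $T$.*

Assume (H) throughout this section. By (3.3),
$$\bar\tau(t)\le\tau_*e^{-\alpha t/2},\qquad |\nabla\tau|\le C\delta. \tag{4.2}$$
Thus, for fixed $L$ and small $\delta$, $\tau\asymp\tau(y)$ on the ball of radius $2L\tau(y)$ about $y$. Dilate this ball by $1/\tau(y)$. The dilated domains are uniformly smooth. In them $w$ and $\tau/\tau(y)$ are bounded in $H^{m+1}$ in terms of $N_m$, for $m\ge4$. Our norms are therefore equivalent to the suprema of the usual Sobolev norms on the dilated balls. In particular $|\cdot|_\infty\le C\|\cdot\|_2$.

**Lemma 4.2.** *Let $0\le m\le4$. For $R\in\mathcal R_m$ we have $\|R\|\le ChN_m$. Moreover*
$$\|\tilde g_k\|_j\le CH_m\quad(k+j\le m+2),\qquad \|D\tilde g_k\|\le CH_m\quad(k\le m+1).$$
*For $m\ge5$ the same quantities are at most $C(1+N_m)$, with $C$ depending on $m$ and a bound for $N_{m-1}$.*

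**Proof.** In a monomial of order at most $m$, all factors $\partial^jY$ but one have $j\le m/2$. Their supremum norms are at most $CN$ if $m\le4$, and at most $CN_{m-1}$ if $m\ge5$. This proves the bounds for $R$.

On the support of $\chi(d/\tau)$, comparison with the nearest boundary point gives $b\le C(\max_\Gamma b+\tau N_0^2)$. There $\partial(d/\tau)=\nu-(d/\tau)\nabla\tau$. Also $D(d/\tau)$ is bounded, because $|w\cdot\nu|\le Cd$. The remaining bounds now follow from the form of $g_k$, (3.10) and the same product estimate. ∎

**Lemma 4.3. (Local energy estimate)** *Let $\Lambda=\operatorname{diag}(l,l')$ with $l,l'\ge\alpha+2\mu$. Suppose $X=(\varphi,V)$ satisfies $A(D+\Lambda)X+\mathcal AX=F$, and $V\cdot\nu=0$ on $\Gamma$. Then*
$$\|X(t)\|\le Ce^{-2\mu t}\|X(0)\|+C\int_0^te^{-2\mu(t-s)}\big(\|F\|+h\|X\|\big)ds .$$
*The same holds for a tensor satisfying $(D+l)X=F$. The required smallness of $\delta$ does not depend on $l,l'$.*

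**Proof.** Let $y(t)$ be any streamline, that is, $y'=w(t,y)$. Put $\tau_y=\tau(t,y(t))$ and
$$\varsigma=\frac{|\omega-y(t)|}{L\tau_y},\qquad \psi=\psi_0(\varsigma),$$
where $\psi_0$ is smooth and nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. For $1\le\varsigma\le2$ we have $D\varsigma\ge\alpha/2-C\delta\ge\alpha/4$ and $|\partial\varsigma|\le2/L$. Fix $L\ge1$ so large that
$$(D\psi)\,AX\cdot X+2\varphi V\cdot\partial\psi\le0. \tag{4.3}$$

Let $e=\tau_y^{-2}\int_\Sigma\psi\,AX\cdot X$. To differentiate it we use
$$\frac d{dt}\int_\Sigma g=\int_\Sigma(Dg+g\operatorname{div}w),\qquad X\cdot\mathcal AX=\tau\operatorname{div}(\varphi V).$$
Integration by parts produces no boundary term. The terms containing derivatives of $\psi$ are exactly those in (4.3). Furthermore,
$$|DA|+|\nabla\tau|+|\operatorname{div}w|+|(\log\tau_y)'+\alpha|\le Ch,\qquad X\cdot A\Lambda X\ge(\alpha+2\mu)AX\cdot X-Ch|X|^2 .$$
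Hence $e'\le-4\mu e+Ce^{1/2}(\|F\|+h\|X\|)$. Integrate, and take the supremum over streamlines. For the transport equation, use the same argument with $A=I$ and without $\mathcal A$. ∎

For a vector field $V$ and a function $g$ on $\overline\Sigma$ with $V\cdot\nu=g$ on $\Gamma$, write
$$[V,g]_j=\|\tau\operatorname{div}V\|_{j-1}+\|\tau\operatorname{curl}(GV)\|_{j-1}+\|g\|_j .$$

**Lemma 4.4. (Div-curl estimates)** *For $j\ge1$,*
$$\|V\|_j\le C\big([V,g]_j+\|V\|\big), \tag{4.4}$$
*where for $j\ge5$ the constant depends also on $j$ and a bound for $N_{j-1}$. For every $\eta>0$,*
$$|\partial V|_\infty\le\eta\|V\|+C_\eta\big([V,g]_4+h\|V\|\big). \tag{4.5}$$

**Proof.** Estimate (4.4) is the usual local div-curl estimate on the dilated balls. For $j=1$ it follows from Gaffney's inequality, since $G-I$ is small. For higher $j$ one differentiates tangentially and solves the two equations for the normal derivatives.

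Suppose (4.5) fails for some $\eta$. Then there are $V_n,g_n$, and states satisfying the bounds in (H), with
$$1=|\partial V_n|_\infty>\eta\|V_n\|+n\big([V_n,g_n]_4+h_n\|V_n\|\big).$$
By (4.4), $\|V_n\|_4$ is bounded and $\|V_n\|$ is bounded below. Hence $h_n\to0$. Dilate about a point where $|\partial V_n|=1$. A subsequence converges in $C^1_{\rm loc}$ to a bounded field $V$ on a plane or a half-plane, with $|\nabla V(0)|=1$. This field has zero divergence and curl, and is tangent to the boundary. Reflection and Liouville's theorem show that it is constant, a contradiction. ∎

Define
$$E_m=\sum_{j=1}^m\big(\|\tilde X_{j+1}\|+\|\partial^j\zeta\|+\|\partial^{j+1}\Pi\|\big).$$

**Lemma 4.5.** *For every $\eta>0$,*
$$N\le C(E_4+N_0+\bar b),\qquad |\partial X_1|_\infty\le\eta N_0+C_\eta(E_4+H_4). \tag{4.6}$$
*For $m\ge5$ we have $N_m\le C(1+E_m)$, with $C$ depending on $m$ and a bound for $N_{m-1}$.*

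**Proof.** Let $1\le m\le4$, $1\le k\le m$ and $j=m+1-k$. By (3.5), (3.8) and Lemma 4.2,
$$\|\partial f_k\|_{j-1}+[W_k,\tilde g_k]_j\le C\big(\|X_{k+1}\|_{j-1}+H_{m-1}\big). \tag{4.7}$$
For $2\le k\le m+1$ we have $\|X_k\|\le E_m+CH_{m-1}$. Downward induction on $k$, using (4.4) and (4.7), gives
$$\|X_2\|_{m-1}\le C(E_m+H_{m-1}),\qquad \|X_1\|_m\le C(E_m+H_{m-1}+N_0).$$
The first bound with $m=4$, (4.7) with $k=1$, and (4.5) prove the second inequality in (4.6).

By the second bound, (3.2) and (3.3), the $\|\cdot\|_m$ norms of $\operatorname{div}w$, $\partial P$, $\partial\Pi$, $\nabla\tau$ and $\zeta$ are at most
$$C(E_m+N_{m-1}+\bar b). \tag{4.8}$$
It remains to bound $\nabla w$. Take finitely many smooth vector fields $Z$, tangent to $\Gamma$ and without a common zero in $\overline\Sigma$. Let $V=\nabla_Zw$. From the identity $\nabla(\mathcal Uw)=\mathcal UG\nabla w+w*\nabla\tau$ we obtain, modulo $\mathcal R_0$,
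$$\tau\operatorname{div}V=Z\cdot\partial\operatorname{div}w,\qquad \mathcal U\tau\operatorname{curl}(GV)=Z\cdot\partial\zeta+w*\partial\nabla\tau .$$
On $\Gamma$ we have $V\cdot\nu=-w\cdot\nabla_Z\nu$. So (4.4) bounds $\|V\|_m$ by (4.8). Where $Z\ne0$, the same identity expresses the derivative of $w$ transversal to $Z$ linearly through $V$, $\operatorname{div}w$, $\zeta$ and $\nabla\tau$.

Hence $N_m$ is bounded by (4.8). Induction on $m$ gives the first inequality in (4.6). For $m\ge5$, repeat the argument with the last statement of Lemma 4.2. ∎

**Proof of Theorem 4.1.** For $k\ge2$ we have $l_k,l_k'\ge\alpha+2\mu$. By (3.5) and Lemma 4.2,
$$\|A(D+\Lambda_k)\tilde X_k+\mathcal A\tilde X_k\|\le CH_4,\qquad 2\le k\le5 .$$
Apply Lemma 4.3 to these equations and to (3.6) with $1\le j\le4$. This gives
$$E_4(t)\le Ce^{-2\mu t}E_4(0)+C\int_0^te^{-2\mu(t-s)}H_4\,ds .$$
Integrating (3.4) along streamlines and using (4.6), we get
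$$N_0(t)\le Ce^{-2\mu t}N_0(0)+C\int_0^te^{-2\mu(t-s)}\big(\eta N_0+C_\eta(E_4+H_4)\big)ds .$$
Fix $\eta$ with $C\eta\le\mu/2$. By Gronwall's inequality, $\mathcal E=E_4+N_0$ satisfies
$$\mathcal E(t)\le Ce^{-3\mu t/2}\mathcal E(0)+C\int_0^te^{-3\mu(t-s)/2}H_4\,ds .$$
By (4.2) and (4.6), $H_4(s)\le C(\delta+e^{-\alpha s/2})\mathcal E+C\bar b$. Also $\mathcal E(0)\le C(N(0)+\bar b(0))$. For small $\delta$, Gronwall's inequality and (4.6) give (4.1).

Now let $T<\infty$ and $m\ge5$, and suppose $N_{m-1}$ is bounded on $[0,T)$. Lemmas 4.2, 4.3 and 4.5 give $E_m(t)\le C+C\int_0^t(1+E_m)$, so $N_m$ is bounded. Since $D\log\tau$ and $DP$ are bounded, so are $1/\tau$ and $P$. Using $DS=0$ and the equations, we see that all derivatives of the solution are bounded on $[0,T)$. Its limit at $T$ provides smooth compatible data, and Lemma 2.2 extends it. ∎

## §5. The pressure along the wall

**Lemma 5.1.** *Assume (H), and let $\bar\tau$ be below a small constant. Along each wall streamline,*
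$$f=c_\alpha\kappa b+\Theta'(t)+O\big(h(N+\bar b)\big),\qquad |\Theta|\le CN. \tag{5.1}$$
*Here $c_\alpha>0$ depends only on $\alpha$. All constants are locally uniform in $\alpha$.*

**Proof.** Let $y(t)$ be the streamline and $\tau_y=\tau(t,y(t))$. Let $\ell$ be arc length on $\Gamma$, extended to be constant along normals. Use the coordinates
$$\xi=\big(d,\ \ell-\ell(y(t))\big)/\tau_y\quad\text{on the half-disc}\quad \mathbb D=\{\alpha|\xi|<1,\ \xi_1>0\}.$$
On $\mathbb D$ we have $\tau/\tau_y=1+O(N)$, the dilated metric is Euclidean up to $O(\bar\tau)$ in $C^1$, and
$$D=\partial_t+\alpha\xi\cdot\nabla_\xi+O(h)\nabla_\xi .$$
Put $Q=P+\int^t2(1-\tau_y^2)^{-1}dt$. Let $F$ be the components of $\partial P$ in the orthonormal frame along the coordinate lines. Elements of $\mathcal R_1$ are $O(hN)$ pointwise. So (3.2), (3.4) and (3.5) give, up to errors $O(hN)$,
$$F=\nabla_\xi Q,\quad \nabla_\xi F=\nabla^2_\xi Q,\quad DQ=f,\quad (D+\alpha)F=\nabla_\xi f,\quad (D+1)f=\Delta_\xi Q .$$
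It follows that
$$\partial_t(f+\alpha\xi\cdot F+Q)=\mathcal LQ+O(hN), \tag{5.2}$$
where
$$\mathcal L=(\delta_{ij}-\alpha^2\xi_i\xi_j)\partial_{\xi_i}\partial_{\xi_j}-(\alpha^2+\alpha)\,\xi\cdot\nabla_\xi .$$
The weight $\varpi=(1-\alpha^2|\xi|^2)^{\frac1{2\alpha}-1}$ is integrable, and
$$\varpi\mathcal LQ=\partial_{\xi_i}\big(\varpi(\delta_{ij}-\alpha^2\xi_i\xi_j)\partial_{\xi_j}Q\big).$$
The flux through the circular part of the boundary vanishes, since it contains the factor $(1-\alpha^2|\xi|^2)^{1/(2\alpha)}$. On the flat part, (3.9) and (3.10) give
$$-\partial_{\xi_1}Q=(\kappa b)(t,y(t))+O\big(h(N+\bar b)\big).$$
Let $\langle\cdot\rangle$ be the $\varpi$-average over $\mathbb D$, and put
$$c_\alpha=\int_{-1/\alpha}^{1/\alpha}\varpi(0,\xi_2)\,d\xi_2\Big/\int_{\mathbb D}\varpi,\qquad \Theta=Q(t,0)-\langle f+\alpha\xi\cdot F+Q\rangle .$$
Then $|\Theta|\le CN$. Since $\frac d{dt}Q(t,0)=f(t,y(t))$, averaging (5.2) gives (5.1). ∎

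## §6. Proof of Theorem 1.1

Data of size $\varepsilon$ satisfy $N(0)\le C\varepsilon$ and $b(0,\cdot)\le C\varepsilon^2$. They also satisfy $\bar\tau(0)\le\tau_*$ for a fixed $\tau_*<1$.

We first compare a solution satisfying (H) with the background flow. Put $\mathcal I(t)=\varepsilon+\sup_{[0,t]}N+\int_0^tN$ and $M=r^2\rho U$. By (3.1) and $DB=DS=0$,
$$|B-\hat B|+|S|+|\log(M/\rho_0q_0)|\le C\mathcal I .$$
The velocity $U$ solves $\frac12JU^2+\frac\gamma\alpha e^Sr^{-2\alpha}(M/U)^\alpha=B$. The left side is convex in $U$. Since $\tau<1$, $U$ is the unique root at which it increases. The implicit function theorem applies uniformly in $r^{-2\alpha}\in[0,1]$. So, as long as $\mathcal I$ is small,
$$|\rho/\hat\rho-1|+|u-\hat U\omega|+|S|\le C\mathcal I,\qquad \tau\asymp e^{-\alpha t}. \tag{6.1}$$

In case (c), $\bar b=0$ by definition. In case (b), uniqueness shows that the solution is invariant under the rotations and reflections fixing the axis. Hence $w=0$ on $\Gamma$, and again $\bar b=0$. In both cases (4.1) gives $N\le C\varepsilon e^{-\mu t}$.

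In case (a), put $\mu_1=\frac14\min(\alpha,2-\alpha)$, so that $0<\mu_1<\mu$. We have
$$D(\tau^{-1/2}w)+\big(J+\tfrac12D\log\tau\big)\tau^{-1/2}w=\tau^{1/2}W .$$
For small $\delta$,
$$J+\tfrac12D\log\tau\ge1-\tfrac\alpha2-C\delta-C\tau^2\ge\mu_1-Ce^{-\alpha t},\qquad \tau^{1/2}\le e^{-\mu_1t}.$$
With $N^*=\sup_{[0,t]}N$, integration along streamlines gives $\bar b\le C(\varepsilon+N^*)^2e^{-\mu_1t}$. Then (4.1) yields $N\le C(\varepsilon+\delta N^*)e^{-\mu_1t}$. After decreasing $\delta$ we obtain $N+\bar b\le C\varepsilon e^{-\mu_1t}$.

In all three cases (H) is strictly improved for small $\varepsilon$. By Theorem 4.1 and continuity the solution is global. Since $\mathcal I\le C\varepsilon$, (6.1) gives (1.4). ∎

## §7. Proof of Theorem 1.2

Put $\sigma=\gamma-3\ge0$, $m(t)=\varepsilon^2e^{\sigma t}$ and $T=\log R(\varepsilon,a)$. Then $\int_0^Tm=a$ and $m(T)=\varepsilon^2+\sigma a$. We shall use
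$$D(e^tw)=e^t\tau W-|w|^2e^tw. \tag{7.1}$$

**Part (i).** Suppose that (H) and $\bar b\le Km$ hold on an initial subinterval of $[0,T]$. By (4.1), $N\le C(\varepsilon e^{-t/2}+Km)$. If $Ka$ and $K\varepsilon$ are small, (H) is strictly improved and (6.1) applies. Hence
$$e^t\tau|W|\le Ce^{-(1+\sigma)t}(\varepsilon+Km)\le C\varepsilon e^{-t}.$$
By (7.1),
$$|e^tw|\le C\varepsilon,\qquad |D(e^tw)|\le C\varepsilon e^{-t}. \tag{7.2}$$
Thus $\bar b\le Cm$, with $C$ independent of $K$. Choose $K=2C$, and then choose $a$ small. The solution exists on $[0,T]$, satisfies (6.1) and (7.2) there, and
$$N+\bar b\le C(\varepsilon e^{-t/2}+m). \tag{7.3}$$

**Part (ii).** The constants may now depend on $\Phi_0,\Phi_1$. By Lemma 2.3 there is $y_0\in\Gamma$ with $\kappa(y_0)\nabla\phi_\infty(y_0)\ne0$.

On each fixed interval $[0,t_0]$, $(\Phi-\hat\Phi)/\varepsilon$ is bounded in $C^3$, by (6.1), (7.3) and the equations. Every limit point as $\varepsilon\to0$ solves (2.1), and so equals $\phi$. Therefore
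$$\varepsilon^{-1}e^tw=\varepsilon^{-1}\nabla\Phi/U\to\nabla\phi/\hat U\quad\text{uniformly on }[0,t_0].$$
Choose $t_0$ large and then $\varepsilon$ small. By (7.2), the wall streamline $y(t)$ starting at $y_0$ stays within $C\varepsilon$ of $y_0$, and $\kappa$ has a fixed sign on it. On this streamline
$$e^t|w|\ge\varepsilon/C,\qquad |\kappa|b\ge m/C\qquad(t_0\le t\le T). \tag{7.4}$$

Suppose $\sigma>0$. At time $T$ we have $N\le Cm(T)$ for small $\varepsilon$. Consider $P=\log\rho$ on the inner normal from $y(T)$, with distance measured in units of $\tau(T,y(T))$. By (3.9) and (7.4), its first derivative at the wall has modulus at least $m(T)/C$. Its second derivative is bounded by $Cm(T)$. So the oscillation of $\log\rho$ on this section is at least $\sigma a/C$. This proves the claim, because $\hat\rho$ is constant on the section.

Suppose $\sigma=0$. By (3.1) and (3.2), $D\log(r^2\rho U)=f+O(hN)$. By (7.3), $\int_0^Th(N+\bar b)\le C\varepsilon$. Lemma 5.1 now gives
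$$\log\frac{r^2\rho U}{\rho_0q_0}\Big|_{(T,y(T))}=c_\alpha\int_{t_0}^T\kappa b\,dt+O(\varepsilon).$$
By (7.4), the integral has modulus at least $a/C$. At time $T$, both $\tau$ and $w$ tend to zero as $\varepsilon\to0$, so $U/\hat U\to1$ by Bernoulli's law. This proves (ii).

**Part (iii).** Let $s$ be the latitude and $\theta$ the longitude. Then $\Sigma=\{|s|<s_0\}$, and $\kappa=-\tan s_0<0$ on both boundary circles.

*Step 1. The data.* Near the circles $r=1$, $s=\pm s_0$, solve the potential equation for $\Phi=\varepsilon\theta+\Psi_\varepsilon(r,s)$, with $\Psi_\varepsilon=\hat\Phi$ and $\partial_s\Psi_\varepsilon=0$ on the walls. The walls are noncharacteristic for this equation. The Cauchy–Kovalevskaya theorem gives a solution analytic in $(r,s,\varepsilon)$, with $\Psi_0=\hat\Phi$. Cut off $\Psi_\varepsilon-\hat\Phi$ in $s$, and take $u=\nabla_x\Phi$, $S=0$, $B=\hat B$ at $r=1$. These data have size $O(\varepsilon)$. They are compatible because they agree with an exact solution near $\Gamma$.

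Suppose a smooth solution exists on $[0,T]$. We work on the maximal interval where $\tau\le\tau_*$ and $|w|\le\delta$. Step 3 will show that this is all of $[0,T]$. No bound on $N$ is assumed.

On this interval the solution is axially symmetric and irrotational. Write $w=ve_s+ze_\theta$, with $e_s,e_\theta$ the unit coordinate vectors. Conservation of angular momentum gives $rUz\cos s=\varepsilon$, so $z\asymp\varepsilon e^{-t}$.

*Step 2. Characteristic equations.* In this step $\partial=\tau\partial_s$ and $F=\partial P$. Let $\lambda_-<0<\lambda_+$ be the roots of
$$(1-J\tau^2)\lambda^2-2J\tau v\lambda-J(1+v^2)=0 .$$
Then $\lambda_\pm=\pm1+O(\tau+|w|)$, and $D_\pm=D+\lambda_\pm\partial$ are the derivatives along the Mach lines.

By (3.2), $W=J\tau wf-JG^{-1}Fe_s$ modulo $\mathcal R_{-1}$. Insert this in the first row of (3.5) with $k=1$, and use (3.4). We obtain
$$(D+1)f+(\lambda_++\lambda_-)\partial f+\lambda_+\lambda_-\partial F\in\mathcal R_0,\qquad (D+\alpha)F-\partial f\in\mathcal R_0 .$$
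Hence $y_\pm=-f-\lambda_\mp F=-D_\mp P-2/(1-\tau^2)$ satisfy
$$D_\pm y_\pm=-\frac{\alpha+1}2y_\pm+\frac{\alpha-1}2y_\mp+R_\pm,\qquad R_\pm\in\mathcal R_0. \tag{7.5}$$
By (3.2), symmetry, $\zeta=0$ and $\partial\Pi=0$, $Y$ is a linear combination of $y_+,y_-,w$ with coefficients in the sense of §3. So $R_\pm$ are polynomials in $y_+,y_-$.

We claim that $R_\pm$ has degree at most one in $y_\mp$. The two meridional velocity components solve a strictly hyperbolic $2\times2$ system, given by mass conservation and irrotationality. Its local Riemann invariants $\varrho_\pm$ satisfy $D_\pm\varrho_\pm=n_\pm(t,s,\varrho_+,\varrho_-)$ for smooth functions $n_\pm$. Consequently $y_+$ is an affine function of $\partial_s\varrho_+$ alone, and $y_-$ of $\partial_s\varrho_-$ alone, with coefficients depending on $(t,s,\varrho_+,\varrho_-)$. These affine maps are invertible, since $y_\pm$ determine $Y$. Moreover,
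$$D_+\partial_s\varrho_+=\partial_s(n_+)-\partial_s(v+\tau\lambda_+)\,\partial_s\varrho_+$$
is affine in $\partial_s\varrho_-$. So $D_+y_+$ is affine in $y_-$. Both this formula and (7.5) hold for all local solutions of the $2\times2$ system, for which $y_\pm$ can be prescribed freely at a point. This proves the claim for $R_+$, and the proof for $R_-$ is the same. Thus, when $|y_\pm|\le1$,
$$|R_\pm|\le C\big(|y_\pm|+\tau+|w|\big)\big(|y_+|+|y_-|+|w|\big). \tag{7.6}$$

*Step 3. A lower barrier.* Fix a small $\beta_0>0$. By part (i) there is $t_0$, independent of small $\varepsilon$, at which $\bar\tau\le\beta_0$ and $|y_\pm|<\beta_0$. Put $\beta=\beta_0e^{-(t-t_0)/2}$. We show that $y_\pm>-\beta$ for $t\ge t_0$.

As long as $y_\pm\ge-\beta$, we have $f\le\beta$, because $-f$ is a convex combination of $y_+$ and $y_-$. So $\tau\le\beta$ by (3.3). By (3.2), $\partial_sv=a_+y_++a_-y_-+O(|w|)$ with $a_\pm$ close to $\frac12$. Hence $\partial_sv\ge-C\beta-C|v|$. Integrating from each wall, where $v=0$, gives $|v|\le C\beta$. Thus $\tau+|w|\le C\beta$, which improves the bounds assumed in Step 1.

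Consider a first contact, say $y_+=-\beta$. By (3.9), $y_+-y_-=(\lambda_+-\lambda_-)F>0$ at $s=-s_0$, so the contact is not on that wall. The backward $D_+$ characteristic from the contact point therefore lies in the nozzle, and $D_+(y_++\beta)\le0$ there. But $\alpha\ge2$, so for small $\beta_0$, (7.5) and (7.6) give
$$D_+(y_++\beta)\ge\frac\beta2-C\beta^2+\Big(\frac{\alpha-1}2-C\beta\Big)(y_-+\beta)>0 .$$
This is a contradiction. A contact of $y_-$ is excluded in the same way, using $F<0$ at $s=s_0$.

*Step 4. Breakdown.* On the wall $s=-s_0$, (3.9) gives
$$f=-y_--\lambda_+F\le\beta-C^{-1}\varepsilon^2e^{-2t}/\tau .$$
By (3.3), $\partial_t\log\tau\le\frac\alpha2(f-2)$ there. So $\vartheta=e^{\alpha t}\tau$ satisfies
$$\vartheta'\le\tfrac\alpha2\beta\vartheta-C^{-1}m,\qquad \vartheta(t_0)\le C .$$
Since $\beta$ is integrable and $\vartheta>0$, it follows that $\int_0^Tm\le C$. Any $a_1$ larger than this constant proves (iii). ∎

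## §8. Proof of Theorem 1.3

Let $0\le\sigma=\gamma-3\le1$. We use §4 and §5 with $\tau_*=\frac12$. Then $\mu=\frac12$, and the constants there depend only on $\Sigma$. Put
$$\beta(t)=K\Big(\sigma+\frac1{t+T_0}\Big),\quad T_0\ge4,\qquad\text{so that}\qquad 0\le-\frac{\beta'}\beta\le\frac1{t+T_0}\le\frac14 .$$
We shall choose $K=K(\Sigma)$. We then make a constant $\tau_1$ and $\beta(0)$ small in terms of $\Sigma$. The latter requires $T_0$ to be large and $\sigma$ to be small, which determines $\gamma_*$.

By §7 (i), the solution reaches a time independent of small $\varepsilon$ at which $\bar\tau\le\tau_1$ and $N+\bar b\le\tau_1\beta(0)$. The equations of §3 for $(w,P,\Pi)$ are invariant under translation in $t$, so we call this time $0$.

Assume (H) and $\bar b\le\beta$. Then (4.1) gives $N\le C\beta$, which improves (H). By (3.3) and (7.1),
$$D\log\tau\le-\tfrac32,\qquad |w|\le C\tau_1\beta(0)e^{-t}\le C\tau_1\beta. \tag{8.1}$$
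Along a wall streamline, (3.3) and (3.10) give
$$b'=b\Big(\sigma-\frac\alpha2f+O(\tau^2+|w|^2)\Big)+2w\cdot W .$$
Insert (5.1). We remove $\Theta'$, and the errors of size $O(\bar\tau)$, by an integrating factor $e^{O(\beta(0)+\tau_1)}$. This gives a function $\tilde b$ with $b/2\le\tilde b\le2b$ and
$$\tilde b'=\tilde b\big(\sigma-k(t)\tilde b+O(\beta^2)\big)+O(\beta|w|),\qquad k_0\le k(t)\le C. \tag{8.2}$$
Here $k_0=k_0(\Sigma)>0$, because $\kappa>0$.

Take $K=16/k_0$. Initially $\tilde b<\beta/4$. At a first time when $\tilde b=\beta/4$, (8.1) and (8.2) would give
$$\frac{\tilde b'}{\tilde b}\le\sigma-\frac{k_0\beta}4+C(\beta(0)+\tau_1)\beta\le\sigma-\frac{k_0\beta}8<-\frac1{t+T_0}\le\frac{\beta'}\beta,$$
which is impossible. Hence $\bar b\le\beta/2$. By continuity and Theorem 4.1, the solution is global.

Bernoulli's law gives $|u|\asymp1$, so $\rho\asymp\tau^{2/\alpha}\to0$. By (7.1) and (8.1), $e^t|w|$ converges along each streamline. Since $U\to\sqrt{2B}$, so does $|x\times u|=rU|w|$.

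Consider a wall streamline on which this limit is nonzero. For large $t$ we have $|w|\asymp e^{-t}$ and $|w|/\tilde b=O(\tau/|w|)=O(e^{-t/2})$. Also $\beta^2\le C\sigma^2+Ct^{-2}$. By (8.2), $Z=1/\tilde b$ satisfies
$$Z'=-\big(\sigma+O(\sigma^2)+e(t)\big)Z+k(t),\qquad \int^\infty|e|\,dt<\infty .$$
Thus $Z\asymp t$ if $\sigma=0$, and $Z\asymp1$ if $\sigma>0$ is small in terms of $\Sigma$. Since $\tau=|w|^2/b\asymp r^{-2}Z$, we obtain (1.5).

Finally, take the data of Theorem 1.2 (ii) and return to the original time variable. By (7.4), $e^T|w|\ge\varepsilon/C$ on a wall streamline at $T=\log R(\varepsilon,a)$. By (6.1) and (8.1),
$$\int_T^\infty e^t\tau|W|\,dt\le Ce^{-(1+\sigma)T}\le C\varepsilon^2,\qquad \int_T^\infty|w|^2dt\le C .$$
So (7.1) shows that the limit of $e^t|w|$ on this streamline is nonzero for small $\varepsilon$. ∎
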